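\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[left=2.9cm,right=2.9cm,top=3cm,bottom=3cm]{geometry}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Cc}{\mathscr{C}^\infty_{\mathrm{c}}}
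\newcommand{\loc}{\mathrm{loc}}
\newcommand{\jp}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{center}
{\large\textbf{CHANGE OF REGULARITY WITHOUT LOSS IN BOUNDARY CONTROLLABILITY AND OBSERVABILITY OF HYPERBOLIC SYSTEMS}}

\vspace{\baselineskip}
{\large Claude. Autonomous unpublished manuscript}
\end{center}

\paragraph{Abstract.} We consider second-order hyperbolic systems with Dirichlet boundary condition. The spatial principal part is any time-independent Hermitian positive elliptic system, and the lower-order terms may depend on time. We prove that boundary observability at one Sobolev level implies boundary observability at every level, with the same observation operator. This removes the enlargement of the observation region from a theorem of Perrin, and extends that theorem to several speeds, to elasticity and to non-autonomous couplings. We also prove that the control of minimal $L^2$ norm has the full space-time regularity allowed by its target. If the principal part depends on time, the result is false: observability can hold at every level but one.

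\tableofcontents

\section*{Introduction}

Throughout, $(M,g)$ is a smooth compact Riemannian manifold with nonempty boundary and outer unit normal $\nu$, and $\Sigma=\R\times\partial M$. We study operators
\begin{equation}\label{eq_L}
\sL=\partial_t^2+\sA+\sR,\qquad \sR=B\partial_t+\sX,
\end{equation}
acting on $\C^N$-valued functions on $\R\times M$, under two assumptions.
\begin{enumerate}[label=(H\arabic*)]
\item $\sA$ is a second-order differential operator on $M$ with smooth coefficients that do not depend on $t$. Its principal symbol $a(x,\xi)$ is a Hermitian positive definite matrix for $\xi\neq0$.
\item $B$ is a matrix and $\sX$ is a matrix differential operator of order at most one in $x$. Their coefficients are smooth functions of $(t,x)$, bounded together with all their derivatives.
\end{enumerate}
For instance, $-\sA$ can be the Laplace-Beltrami operator $\Delta$, a diagonal matrix of Laplacians for $N$ different metrics, or the operator of isotropic or anisotropic elasticity. The formal adjoint $\sL^*$ satisfies the same assumptions.

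Fix $T>0$, $K\geq1$ and a matrix $\Theta\in\Cc((0,T)\times\partial M,\C^{K\times N})$, and set $a_\nu=a(x,\nu)$. The observed system and the controlled system are
\begin{equation}\label{eq_hom}
\sL u=0\ \text{ in }\R\times M,\qquad u=0\ \text{ on }\Sigma,
\end{equation}
\begin{equation}\label{eq_control}
\sL^*v=0\ \text{ in }\R\times M,\qquad a_\nu v=\Theta^*f\ \text{ on }\Sigma,\qquad v=0\ \text{ for }t<0.
\end{equation}
For $s\in\R$, let $\cH^s$ be the space of solutions of \eqref{eq_hom} that lie in $H^s_\loc(\R,H^1_0(M))\cap H^{s+1}_\loc(\R,L^2(M))$. It carries a Hilbert norm $\|\cdot\|_s$, defined in Section \ref{sec_scale}. Replacing $\sL$ by $\sL^*$ gives $\cH^s_*$ and $\|\cdot\|_{*,s}$. For $k\in\N$, Cauchy data identify $\cH^k$ with the subspace of $H^{k+1}\times H^k$ defined by the usual compatibility conditions. If $f\in H^s(\Sigma,\C^K)$, then for $t>T$ the solution $v$ of \eqref{eq_control} coincides with an element of $\cH_*^{s-1}$, which we call its \emph{final state}.

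\begin{defn}[$H^s$-observability for $\Theta$]
This property means that, for some $C>0$,
\[\|u\|_s\leq C\|\Theta\partial_\nu u\|_{H^s(\Sigma)},\qquad u\in\cH^s.\]
\end{defn}

\begin{defn}[$H^s$-exact controllability for $\Theta$]
This property means that every element of $\cH_*^{s-1}$ is the final state associated with some control $f\in H^s(\Sigma,\C^K)$.
\end{defn}

The two notions are dual to each other.

\begin{lem}\label{lem_duality}
Let $s\in\R$. Then $H^s$-exact controllability for $\Theta$ holds if and only if $H^{-s}$-observability for $\Theta$ holds.
\end{lem}

Our starting point is the work of Perrin \cite{Per}, who treats $\sL=\partial_t^2-\sP$ with $\sP=\Delta-X-q$ independent of time, and diagonal matrices $\Theta$. In that setting $\cH^s$ is his space of data $\cK^{s+1}\times\cK^s$ (Proposition \ref{prop_data}), and our notion of observability is his. His main theorem says that $H^{s_1}$-observability for $\Theta^1$ implies $H^{s_2}$-observability for $\Theta^2$ in two cases:
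\begin{itemize}
\item $s_1<s_2$ and $\Theta^2=\Theta^1$;
\item $s_1>s_2$ and each diagonal entry of $\Theta^2$ is nonzero on the support of the corresponding entry of $\Theta^1$.
\end{itemize}
The second condition never holds for $\Theta^2=\Theta^1\neq0$, so lowering the regularity costs a strictly larger observation region. Our main result has no such loss, and it holds for all operators \eqref{eq_L}.

\begin{thm}\label{thm_main}
Assume (H1) and (H2). For every $\Theta$, $H^s$-observability for $\Theta$ holds either for all $s\in\R$ or for none, and so does $H^s$-exact controllability. More generally, suppose that
\[\Ker\Theta^2(t,x)\subset\Ker\Theta^1(t,x),\qquad (t,x)\in\Sigma.\]
Then, for all $s_1,s_2\in\R$, $H^{s_1}$-observability for $\Theta^1$ implies $H^{s_2}$-observability for $\Theta^2$.
\end{thm}

Both conditions of \cite{Per} imply the inclusion of kernels. Theorem \ref{thm_main} provides controls at each level, but it does not say that they can be chosen independently of the level. The second result shows that the Hilbert Uniqueness Method \cite{Lions} makes such a choice.

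\begin{thm}\label{thm_HUM}
Assume (H1) and (H2), and suppose that observability for $\Theta$ holds at some level. There is a single linear map $\Lambda$, bounded from $\cH_*^{s-1}$ to $H^s(\Sigma,\C^K)$ for every $s\in\R$, such that the control $\Lambda\varphi$ has final state $\varphi$. For $\varphi\in\cH_*^{-1}$, $\Lambda\varphi$ is the control of minimal $L^2$ norm. Moreover, if $u\in\cH^r$ for some $r$ and $\Theta\partial_\nu u\in H^s(\Sigma)$, then $u\in\cH^s$.
\end{thm}

The third result shows that $\sA$ cannot be allowed to depend on time.

\begin{thm}\label{thm_counter}
Let $s_0\in\R$, $M=[0,\pi]$, $N=2$ and $T=10\pi$. There is an operator \eqref{eq_L} satisfying (H1) and (H2), except that $\sA$ depends smoothly on $t$ in a compact subset of $(0,T)$, with the following property. Let $\theta\in\Cc((0,T))$, and set $\Theta(t,0)=\diag(\theta(t),0)$ and $\Theta(t,\pi)=0$. Then $H^{s_0}$-observability for $\Theta$ fails. If $\theta\neq0$ on $[1,9\pi]$, then $H^s$-observability for $\Theta$ holds for every $s\neq s_0$.
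\end{thm}

For this system the regularity level can in general be neither raised nor lowered, even with the enlargement allowed in \cite{Per}. The compactness of the support of $\Theta$ in $(0,T)$ cannot be dropped either (Remark \ref{rem_sharp}).

For one autonomous wave equation, independence of the level comes from the geometric control condition of \cite{BLR,BG}. For systems with a scalar principal part on a closed manifold, Cui, Laurent and Wang \cite{CLW} characterize weak internal observability by means of differential equations along the rays. We know of no comparable characterization under (H1) and (H2). With time-dependent potentials, the geometric control condition does not even imply internal observability for a single equation \cite{LLZ}. Our proofs use neither rays nor unique continuation, so they apply to an $L^2$ estimate however it was obtained, for example by multipliers in elasticity \cite{Lions,AK}. We do not give a geometric criterion for observability, and we leave open the case of a scalar principal part with a time-dependent metric.

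Theorem \ref{thm_HUM} has two close predecessors. Dehman and Lebeau \cite{DL} proved that the optimal internal control of the scalar wave equation preserves Sobolev regularity. Ervedoza and Zuazua \cite{EZ} proved that, for an autonomous group and a smooth cutoff in time, the optimal control has the time regularity of the data. As observed in \cite{Per}, for boundary controls their result does not give membership in $H^s(\Sigma)$. Theorem \ref{thm_HUM} gives it, for all real $s$ and for non-autonomous systems.

\paragraph{Main ideas of the proof.} We measure regularity in time only. That this is enough for Neumann traces is the key idea of \cite{Per}, where it is proved with a parametrix. Here it follows from a comparison of Fourier weights, because an error with a small constant can be absorbed. A Fourier multiplier $m(D_t)$ commutes with $\partial_t^2+\sA$, so it maps solutions to solutions up to a smoother correction. Multipliers in time are used for observability, in autonomous settings, in \cite{Leb,BDL}. Combined with Friedrichs' regularization, they show here that invisible solutions are smooth. This replaces the translation in time which, in \cite{Per}, requires both autonomy and a larger region. For Theorem \ref{thm_HUM}, we test the equation of the optimal control against such regularized solutions, in the spirit of \cite{EZ}. Theorem \ref{thm_counter} rests on the classical fact that the spectrum of a weighted dilation depends on the space on which it acts (see \cite{AL} for operators of this type).

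\paragraph{Outline.} Section \ref{sec_1} describes the spaces $\cH^s$ and proves Lemma \ref{lem_duality}. Section \ref{sec_trace} compares two norms of the Neumann trace. Theorems \ref{thm_main}, \ref{thm_HUM} and \ref{thm_counter} are proved in Sections \ref{sec_change}, \ref{sec_HUM} and \ref{sec_counter}. The proofs of the basic facts of Section \ref{sec_1} are in Appendix \ref{app}.

\paragraph{Notation.} We write $L^2$, $H^j$, $H^1_0$ for spaces of $\C^N$-valued functions on $M$. For a Hilbert space $V$, $H^s(V)$ means $H^s(\R,V)$. The subscripts $\loc$ and $\mathrm{c}$ refer to local regularity and compact support in time. We set $D_t=-i\partial_t$, $\jp{\tau}=(1+\tau^2)^{1/2}$ and $\N=\{0,1,\dots\}$. The bracket $\langle\cdot,\cdot\rangle$ denotes an $L^2$ product, linear in the first variable, or its extension by duality. Since $\Theta$ has compact support, the norms of $\Theta\partial_\nu u$ in $H^s(\Sigma)$ and in $H^s((0,T)\times\partial M)$ are equivalent.

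\vspace{\baselineskip}
\noindent\textit{Keywords:} hyperbolic systems, boundary observability, exact controllability, regularity of controls.\newline
\textit{MSC2020:} 35L53, 35B65, 93B05, 93B07.

\section{Spaces of solutions and duality}\label{sec_1}

The material of this section is of a standard nature. Compare \cite{LLT}, \cite[Section 1]{Per} and, for Green operators, \cite{BGP}.

\subsection{Green operators}

As $a$ is Hermitian, $\sA-\sA^*$ has order at most one. We move lower-order terms into $\sX$ and use G\aa rding's inequality. This allows us to assume that $\sA$ is formally self-adjoint and that $\langle\sA v,v\rangle\gtrsim\|v\|_{H^1}^2$ on $H^1_0$. By elliptic regularity for strongly elliptic systems \cite[Chapter 4]{McL}, the maps
\begin{equation}\label{eq_ell}
\sA:H^1_0\to H^{-1},\qquad \sA:H^{j+2}\cap H^1_0\to H^j\quad(j\in\N)
\end{equation}
are isomorphisms. For smooth $v,w$ with $v=0$ on $\partial M$, Green's formula reads
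\begin{equation}\label{eq_green}
\langle\sA v,w\rangle-\langle v,\sA w\rangle=-\langle a_\nu\partial_\nu v,w\rangle_{L^2(\partial M)}.
\end{equation}
Set $\sL_0=\partial_t^2+\sA$ and
\[\cY^s=H^s(L^2),\qquad \cE^s=H^s(H^1_0)\cap H^{s+1}(L^2),\qquad \cW^s=\{w\in\cE^s:\ \sL_0w\in\cY^s\},\]
with the graph norm on $\cW^s$. Since $\sR:\cE^s\to\cY^s$ is bounded, $\sL_0$ can be replaced by $\sL$ or $\sL^*$ in the last definition. Thus $\cH^s=\{u\in\cW^s_\loc:\sL u=0\}$.

\begin{lem}\label{lem_green}
Let $s\in\R$.
\begin{enumerate}[label=(\roman*)]
\item For $F\in\cY^s_{\mathrm c}$, there is $G_+F\in\cW^s_\loc$ that solves $\sL G_+F=F$ and vanishes for $t<\inf\supp F$. For $\chi\in\Cc(\R)$ and $F$ supported in a fixed bounded interval, $\|\chi G_+F\|_{\cW^s}\lesssim\|F\|_{\cY^s}$.
\item If $w\in\cW^s_\loc$ vanishes near $t=-\infty$ and $\sL w=0$ for $t<t_0$, then $w=0$ for $t<t_0$.
\end{enumerate}
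The same holds with time reversed, for an operator $G_-$.
\end{lem}

By (ii), $G_\pm$ is linear and does not depend on $s$. Set $G=G_+-G_-$, which maps $\cY^s_{\mathrm c}$ to $\cH^s$. A \emph{step} is a smooth real function $\phi(t)$ equal to $0$ near $-\infty$ and to $1$ near $+\infty$. The operator
\[[\sL,\phi]=2\phi'\partial_t+\phi''+\phi'B\]
maps $H^{s+1}_\loc(L^2)$ to $\cY^s_{\mathrm c}$. Suppose that $y\in\cW^s_\loc$ solves $\sL y=0$ for $t$ in an open interval $I\supset\supp\phi'$. By (ii), $\phi y=G_+[\sL,\phi]y$ for $t<\sup I$, and $(1-\phi)y=-G_-[\sL,\phi]y$ for $t>\inf I$. Hence
\begin{equation}\label{eq_repr}
y=G[\sL,\phi]y\quad\text{for }t\in I.
\end{equation}

\subsection{A scale of spaces of solutions}\label{sec_scale}

Fix a real $\chi_0\in\Cc(\R)$ equal to $1$ near $[0,T]$, and a step $\phi_0$ with $\supp\phi_0'\subset(0,T)$. Define
\[\|u\|_s=\|\chi_0u\|_{\cE^s},\qquad \cH^\infty=\bigcap_s\cH^s,\qquad\cH^{-\infty}=\bigcup_s\cH^s.\]

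\begin{prop}\label{prop_scale}
Let $s\in\R$.
\begin{enumerate}[label=(\roman*)]
\item If $u\in\cH^{-\infty}$ and $\chi_0u\in H^{s+1}(L^2)$, then $u\in\cH^s$, and $\|\chi u\|_{\cW^s}\lesssim\|\chi_0u\|_{H^{s+1}(L^2)}$ for each $\chi\in\Cc(\R)$. In particular, $\cH^s$ is a Hilbert space.
\item The spaces $\cH^s$ form a complex interpolation scale, $\cH^\infty$ is dense in $\cH^s$, and the inclusion $\cH^s\subset\cH^{s-1}$ is compact.
\item For every $j\in\N$, $\cH^s\subset H^{s+1-j}_\loc(H^j)$ continuously. Thus $\cH^\infty$ is the space of smooth solutions.
\item The form $\omega(u,v)=\langle[\sL,\phi]u,v\rangle$ on $\cH^s\times\cH_*^{-s-1}$ does not depend on the step $\phi$, and it identifies each space with the antidual of the other. One has
\begin{equation}\label{eq_omegaG}
\omega(GF,v)=\langle F,v\rangle,\qquad F\in\cY^s_{\mathrm c},\ v\in\cH_*^{-s-1}.
\end{equation}
For smooth solutions, $\omega(u,v)=\langle\partial_tu+Bu,v\rangle_{L^2}-\langle u,\partial_tv\rangle_{L^2}$ at any time.
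\end{enumerate}
\end{prop}

We now describe these spaces through Cauchy data. Let $k\in\N$ and $(u^0,u^1)\in H^{k+1}\times H^k$. Differentiating the equation formally at $t=0$ defines $u^{j+2}\in H^{k-1-j}$, for $0\leq j<k$, by
\begin{equation}\label{eq_compat}
u^{j+2}=-\sA u^j-\sum_{i=0}^j\binom ji\Big(\partial_t^{j-i}B(0)\,u^{i+1}+\partial_t^{j-i}\sX(0)\,u^i\Big).
\end{equation}
Let $\cD^k$ be the closed subspace of $H^{k+1}\times H^k$ on which $u^0,\dots,u^k\in H^1_0$.

When $\sL=\partial_t^2-\sP$ with $\sP$ independent of time, the spaces of \cite{Per} are defined as follows. For $m\in\N$, $\cK^m=\{v\in H^m:\sP^jv\in H^1_0\text{ for }0\leq2j<m\}$. Non-integer positive orders are obtained by interpolation, and we use the interpolation norms. For $s<0$, $\cK^s$ is the dual of the space $\cK_*^{-s}$ associated with $\sP^*$.

\begin{prop}\label{prop_data}
The map $u\mapsto(u(0),\partial_tu(0))$ is an isomorphism from $\cH^k$ onto $\cD^k$ for $k\in\N$. If $\sL=\partial_t^2-\sP$ with $\sP$ independent of time, it extends to an isomorphism from $\cH^s$ onto $\cK^{s+1}\times\cK^s$ for every $s\in\R$.
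\end{prop}

The time $0$ can of course be replaced by $T$, and $\sL$ by $\sL^*$.

\subsection{Controlled solutions and the duality argument}

Write $\cO u=\Theta\partial_\nu u$. Theorem \ref{thm_trace} below, whose proof does not use this subsection, shows that $\cO:\cH^s\to H^s(\Sigma)$ is bounded. Hence $\cO$ is the continuous extension of the classical trace of smooth solutions, as in \cite{Per}. By Proposition \ref{prop_scale}-(iv), the identity
\begin{equation}\label{eq_C}
\omega(u,\cC f)=\langle\cO u,f\rangle,\qquad u\in\cH^{-s},
\end{equation}
defines a bounded operator $\cC:H^s(\Sigma)\to\cH_*^{s-1}$. By density, these operators agree for different values of $s$.

We solve \eqref{eq_control} by transposition. If $F\in\Cc(\R\times M)$, then $G_-F$ is smooth, by Lemma \ref{lem_green} and \eqref{eq_ell}. By \eqref{eq_green}, a smooth solution $v$ of \eqref{eq_control} satisfies
\[\langle F,v\rangle=-\langle\cO G_-F,f\rangle,\qquad F\in\Cc(\R\times M).\]
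For $f\in H^s(\Sigma)$, this identity is the definition of $v$.

\begin{proof}[Proof of Lemma \ref{lem_duality}]
If $F$ is supported in $t>T$, then $\cO G_+F=0$. By \eqref{eq_C} and \eqref{eq_omegaG},
\[\langle F,v\rangle=\langle\cO GF,f\rangle=\omega(GF,\cC f)=\langle F,\cC f\rangle.\]
So the final state of $v$ is $\cC f$. By \eqref{eq_C}, $\cC$ is the adjoint of $\cO:\cH^{-s}\to H^{-s}(\Sigma)$. It is therefore onto if and only if that operator is bounded from below.
\end{proof}

\section{Time regularity of Neumann traces}\label{sec_trace}

\subsection{Statement of the estimate}

Set $\cZ^s=H^s(L^2(\partial M))$. On the traces of solutions, the norms of $\cZ^s$ and $H^s(\Sigma)$ can be exchanged up to an arbitrarily small error.

\begin{thm}\label{thm_trace}
For $s\in\R$, $\cO$ is bounded from $\cH^s$ to $\cZ^s$ and to $H^s(\Sigma)$. For every $\epsilon>0$, there is $C_\epsilon>0$ such that all $u\in\cH^s$ satisfy
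\[\|\cO u\|_{H^s(\Sigma)}\leq C_\epsilon\|\cO u\|_{\cZ^s}+\epsilon\|u\|_s,\qquad \|\cO u\|_{\cZ^s}\leq C_\epsilon\|\cO u\|_{H^s(\Sigma)}+\epsilon\|u\|_s.\]
\end{thm}

\subsection{Hidden regularity}

If $w\in\cW^s$, then $\sA w=\sL_0w-\partial_t^2w\in\cY^{s-1}$. So $w\in H^{s-1}(H^2)$, and $\partial_\nu w$ is defined by the usual trace theorem. The next two lemmas adapt the multiplier and commutation arguments of \cite{LLT}.

\begin{lem}\label{lem_hidden}
One has $\|\partial_\nu w\|_{\cZ^s}\lesssim\|w\|_{\cW^s}$ for $w\in\cW^s$.
\end{lem}

\begin{proof}
Let $V$ be a smooth real vector field on $M$ equal to $\nu$ on $\partial M$. Let $v$ be smooth and zero on $\partial M$, and set $h=(\sA-\tau^2)v$ with $\tau\in\R$. Apply \eqref{eq_green} to $v$ and $Vv$, and use $(\sA-\tau^2)Vv=Vh+[\sA,V]v$. This gives
\[\langle a_\nu\partial_\nu v,\partial_\nu v\rangle_{L^2(\partial M)}=\langle v,Vh\rangle+\langle v,[\sA,V]v\rangle-\langle h,Vv\rangle.\]
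The operator $[\sA,V]$ has order at most two, since $V$ is scalar. Integrating by parts once in each of the first two terms on the right, we obtain
\[\|\partial_\nu v\|_{L^2(\partial M)}^2\lesssim\|(\sA-\tau^2)v\|_{L^2}^2+\|v\|_{H^1}^2,\]
uniformly in $\tau$. By density this holds for $v\in H^2\cap H^1_0$. Take $v=\widehat w(\tau)$, multiply by $\jp{\tau}^{2s}$ and integrate.
\end{proof}

\begin{lem}\label{lem_tangential}
For $k\in\N$ and $u\in\cH^s$, one has $\|\cO u\|_{H^{s-k}(H^k(\partial M))}\lesssim\|u\|_s$.
\end{lem}

\begin{proof}
Extend vector fields on $\partial M$ to a collar so that they are constant in boundary normal coordinates, and cut them off away from the boundary. Let $W$ be a product of at most $k$ such fields. It preserves the Dirichlet condition and commutes with $\partial_\nu$. By Proposition \ref{prop_scale}-(iii),
\[u\in H^{s-k}_\loc(H^{k+1})\cap H^{s-k+1}_\loc(H^k).\]
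Hence $Wu\in\cE^{s-k}_\loc$. As $[\sA,W]$ has order at most $k+1$, we also get
\[\sL_0Wu=[\sA,W]u-W\sR u\in\cY^{s-k}_\loc.\]
So $\|\chi_0Wu\|_{\cW^{s-k}}\lesssim\|u\|_s$, and Lemma \ref{lem_hidden} gives $\|\chi_0W\partial_\nu u\|_{\cZ^{s-k}}\lesssim\|u\|_s$. Finitely many such products control the norm of $H^k(\partial M)$. Finally, multiplication by $\Theta$ is bounded on $H^{s-k}(H^k(\partial M))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_trace}]
Fix an integer $k>|s|$. Take the Fourier transform in time, and expand in eigenfunctions of $-\Delta_{\partial M}$, with eigenvalues $\lambda^2$. The norms of $\cZ^s$, $H^s(\Sigma)$ and $H^{s-k}(H^k(\partial M))$ become weighted $L^2$ norms, with respective weights
\[\mu_1=\jp{\tau}^s,\qquad\mu_2=(1+\tau^2+\lambda^2)^{s/2},\qquad\mu_3=\jp{\tau}^{s-k}\jp{\lambda}^k.\]
Let $\rho\geq1$. Where $\jp{\lambda}\leq\rho\jp{\tau}$, the weights $\mu_1$ and $\mu_2$ are comparable, with constants depending on $\rho$. Elsewhere $\mu_1+\mu_2\leq C\rho^{|s|-k}\mu_3$, with $C$ independent of $\rho$. Therefore
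\[\mu_2\leq C_\rho\mu_1+C\rho^{|s|-k}\mu_3,\qquad\mu_1\leq C_\rho\mu_2+C\rho^{|s|-k}\mu_3.\]
The result follows from Lemma \ref{lem_tangential}, applied with $0$ and with $k$, by taking $\rho$ large.
\end{proof}

\section{Change of regularity}\label{sec_change}

Absorbing the error in Theorem \ref{thm_trace} shows that $H^s$-observability for $\Theta$ is equivalent to
\begin{equation}\tag{O$_s$}
\|u\|_s\lesssim\|\cO u\|_{\cZ^s},\qquad u\in\cH^s.
\end{equation}
We shall also use the weak inequality
\begin{equation}\tag{W$_s$}
\|u\|_s\lesssim\|\cO u\|_{\cZ^s}+\|u\|_{s-1},\qquad u\in\cH^s.
\end{equation}

\subsection{Fourier multipliers acting on solutions}

For a smooth function $m$ on $\R$ and $\sigma\in\R$, set
\[|m|_\sigma=\sup_\tau\,\jp{\tau}^{-\sigma}\big(|m(\tau)|+\jp{\tau}|m'(\tau)|\big).\]
If $V_1,V_2$ are Hilbert spaces and $c\in\Cc(\R,\mathcal L(V_1,V_2))$, then
\begin{equation}\label{eq_comm}
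\|[m(D_t),c]w\|_{H^{s-\sigma+1}(V_2)}\lesssim|m|_\sigma\|w\|_{H^s(V_1)}.
\end{equation}
Indeed, on the Fourier side the commutator has kernel $(2\pi)^{-1}(m(\tau)-m(\tau'))\widehat c(\tau-\tau')$. The mean value theorem and Peetre's inequality give
\[\jp{\tau}^{s-\sigma+1}|m(\tau)-m(\tau')|\lesssim|m|_\sigma\jp{\tau'}^s\jp{\tau-\tau'}^{|s-\sigma+1|+|\sigma-1|+1}.\]
Since $\widehat c$ decays rapidly, \eqref{eq_comm} follows from Young's inequality.

\begin{prop}\label{prop_J}
To each $m$ such that $|m|_\sigma<\infty$ for some $\sigma$, one can associate a linear operator $J_m$ on $\cH^{-\infty}$ with the following property. For all $s,\sigma\in\R$ with $|m|_\sigma<\infty$, $J_m$ maps $\cH^s$ to $\cH^{s-\sigma}$, and
\[\|J_mu\|_{s-\sigma}+\|\chi_0J_mu-m(D_t)\chi_0u\|_{\cE^{s-\sigma+1}}+\|\cO J_mu-m(D_t)\cO u\|_{\cZ^{s-\sigma+1}}\leq C|m|_\sigma\|u\|_s,\]
where $C$ does not depend on $m$ or $u$.
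\end{prop}

\begin{proof}
Take $\chi_1,\chi_2\in\Cc(\R)$, with $\chi_1=1$ on an open interval $I\supset\supp\chi_0$ and $\chi_2=1$ near $\supp\chi_1$. For $u\in\cH^s$, set
\[w=m(D_t)(\chi_2u)\in\cW^{s-\sigma},\qquad F=\chi_1\sL w.\]
One has $\chi_1\sL(\chi_2u)=0$, and $m(D_t)$ commutes with $\sL_0$ by (H1). Hence
\[F=[\chi_1,m(D_t)]\sL_0(\chi_2u)+[\chi_1B,m(D_t)]\partial_t(\chi_2u)+[\chi_1\sX,m(D_t)](\chi_2u).\]
Here $\chi_1\sX\in\Cc(\R,\mathcal L(H^1_0,L^2))$, and $\|\chi_2u\|_{\cW^s}\lesssim\|u\|_s$. By \eqref{eq_comm}, $\|F\|_{\cY^{s-\sigma+1}}\lesssim|m|_\sigma\|u\|_s$. Thus $z=G_+F$ satisfies
\begin{equation}\label{eq_z}
\|\chi_0z\|_{\cW^{s-\sigma+1}}\lesssim|m|_\sigma\|u\|_s.
\end{equation}
For $t\in I$, one has $\sL(w-z)=0$. Define
\[J_mu=G[\sL,\phi_0](w-z)\in\cH^{s-\sigma}.\]
This definition involves neither $s$ nor $\sigma$. By \eqref{eq_repr}, $J_mu=w-z$ for $t\in I$. Consequently
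\begin{align*}
\chi_0J_mu-m(D_t)\chi_0u&=[\chi_0,m(D_t)](\chi_2u)-\chi_0z,\\
\cO J_mu-m(D_t)\cO u&=[\Theta,m(D_t)]\partial_\nu(\chi_2u)-\Theta\partial_\nu(\chi_0z).
\end{align*}
Both differences are estimated by \eqref{eq_comm}, \eqref{eq_z} and Lemma \ref{lem_hidden}. The bound on the first one implies the bound on $\|J_mu\|_{s-\sigma}$.
\end{proof}

We shall apply this to the symbols
\[m_{\sigma,\epsilon}(\tau)=\jp{\tau}^\sigma\jp{\epsilon\tau}^{-1},\qquad0<\epsilon\leq1.\]
They increase to $\jp{\tau}^\sigma$ as $\epsilon$ decreases to $0$. Moreover, $|m_{\sigma,\epsilon}|_\sigma$ is bounded uniformly in $\epsilon$, and $|m_{\sigma,\epsilon}|_{\sigma-1}$ is finite for each $\epsilon$.

\subsection{Changing the level in the weak inequality}

\begin{prop}\label{prop_weak}
Assume that \textup{(W$_r$)} holds for some $r\in\R$. Then, for every $s\in\R$, \textup{(W$_s$)} holds, and every $u\in\cH^{-\infty}$ with $\cO u\in\cZ^s$ belongs to $\cH^s$.
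\end{prop}

\begin{proof}
Let $u\in\cH^{s-1}$ satisfy $\cO u\in\cZ^s$. Set $m=m_{s-r,\epsilon}$ and $u_\epsilon=J_mu$. Since $|m|_{s-r-1}<\infty$, one has $u_\epsilon\in\cH^r$. Now apply Proposition \ref{prop_J} at the level $s-1$, with $\sigma=s-r$. Uniformly in $\epsilon$, it gives
\begin{align*}
\|u_\epsilon\|_{r-1}&\leq C\|u\|_{s-1},\\
\|\cO u_\epsilon\|_{\cZ^r}&\leq\|\cO u\|_{\cZ^s}+C\|u\|_{s-1},\\
\|m(D_t)\chi_0u\|_{\cE^r}&\leq\|u_\epsilon\|_r+C\|u\|_{s-1}.
\end{align*}
Applying (W$_r$) to $u_\epsilon$, we find
\[\|m_{s-r,\epsilon}(D_t)\chi_0u\|_{\cE^r}\lesssim\|\cO u\|_{\cZ^s}+\|u\|_{s-1}.\]
By monotone convergence, $\chi_0u\in\cE^s$, with the same bound. So $u\in\cH^s$ by Proposition \ref{prop_scale}-(i), and (W$_s$) holds. If we only know that $u\in\cH^{s-j}$ for some integer $j\geq1$, we apply this argument $j$ times.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}

We use the following classical fact, often called Peetre's lemma. Let $A$ be a bounded operator and $Q$ a compact operator on a Hilbert space, with values in Hilbert spaces, such that $\|x\|\lesssim\|Ax\|+\|Qx\|$. Then $\Ker A$ has finite dimension, and $\|x\|\lesssim\|Ax\|$ if $A$ is one-to-one.

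Assume (O$_r$) for some $r$, and let $s\in\R$. By Proposition \ref{prop_weak}, (W$_s$) holds. If $u\in\cH^s$ and $\cO u=0$, the same proposition gives $u\in\cH^r$, so $u=0$ by (O$_r$). As the inclusion $\cH^s\subset\cH^{s-1}$ is compact, Peetre's lemma yields (O$_s$). Thus observability does not depend on the level. By Lemma \ref{lem_duality}, neither does controllability.

For the second assertion, we may now take $s_1=s_2=0$. Let $\epsilon>0$. The set of $(t,x,\xi)\in\Sigma\times\C^N$ such that $|\xi|=1$ and $|\Theta^1(t,x)\xi|\geq\epsilon$ is compact, and $\Theta^2(t,x)\xi$ does not vanish on it. Hence
\[|\Theta^1(t,x)\xi|\leq\epsilon|\xi|+C_\epsilon|\Theta^2(t,x)\xi|,\qquad(t,x)\in\Sigma,\ \xi\in\C^N.\]
With Lemma \ref{lem_hidden}, this gives, for $u\in\cH^0$,
\[\|u\|_0\leq C\|\Theta^1\partial_\nu u\|_{L^2(\Sigma)}\leq C'\epsilon\|u\|_0+C'_\epsilon\|\Theta^2\partial_\nu u\|_{L^2(\Sigma)}.\]
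Choosing $\epsilon$ small completes the proof. \qed

\begin{rem}
Suppose only that (W$_r$) holds for some $r$. Then the same argument shows that the invisible solutions are smooth, and form a finite-dimensional space that does not depend on the level.
\end{rem}

\begin{rem}
The observation region can even be made smaller. There are smooth cutoffs $\zeta$, compactly supported in $\{\Theta\neq0\}$, such that $\|\Theta-\zeta\Theta\|_{L^\infty}$ is arbitrarily small. By Lemma \ref{lem_hidden}, $L^2$-observability passes from $\Theta$ to $\zeta\Theta$ for such a cutoff. By Theorem \ref{thm_main}, observability for $\zeta\Theta$ then holds at every level.
\end{rem}

\section{Regularity of the optimal control}\label{sec_HUM}

We prove Theorem \ref{thm_HUM}. By Theorem \ref{thm_main}, (O$_s$) holds for all $s$. The Gramian $\Gamma=\cC\cO$ is bounded from $\cH^s$ to $\cH_*^{s-1}$, and
\begin{equation}\label{eq_gram}
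\omega(w,\Gamma u)=\langle\cO w,\cO u\rangle,\qquad u\in\cH^s,\ w\in\cH^{-s}.
\end{equation}
The right-hand side can be read in the duality between $H^{-s}(\Sigma)$ and $H^s(\Sigma)$, or between $\cZ^{-s}$ and $\cZ^s$. The two readings agree, by Theorem \ref{thm_trace} and the density of smooth solutions.

\begin{prop}\label{prop_gram}
For every $s\in\R$, $\Gamma:\cH^s\to\cH_*^{s-1}$ is an isomorphism.
\end{prop}

\begin{proof}
\textbf{Step 1: An a priori estimate.} Let $u\in\cH^s$, $m(\tau)=\jp{\tau}^{2s}$ and $w=J_mu$. By Proposition \ref{prop_J}, $\|w\|_{-s}\lesssim\|u\|_s$ and $\cO w=m(D_t)\cO u+e$, with $\|e\|_{\cZ^{1-s}}\lesssim\|u\|_s$. By (O$_s$) and \eqref{eq_gram},
\[\|u\|_s^2\lesssim\|\cO u\|_{\cZ^s}^2=\omega(w,\Gamma u)-\langle e,\cO u\rangle\lesssim\|u\|_s\big(\|\Gamma u\|_{*,s-1}+\|u\|_{s-1}\big).\]
Hence $\|u\|_s\lesssim\|\Gamma u\|_{*,s-1}+\|u\|_{s-1}$.

\textbf{Step 2: Injectivity.} Let $u\in\cH^s$ satisfy $\Gamma u=0$, and set $m=m_{2s+1,\epsilon}$. As $|m|_{2s}<\infty$, $w=J_mu$ belongs to $\cH^{-s}$. Proposition \ref{prop_J} with $\sigma=2s+1$ gives $\cO w=m(D_t)\cO u+e$, with $\|e\|_{\cZ^{-s}}\lesssim\|u\|_s$ uniformly in $\epsilon$. By \eqref{eq_gram},
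\[\langle m_{2s+1,\epsilon}(D_t)\cO u,\cO u\rangle=-\langle e,\cO u\rangle\lesssim\|u\|_s^2.\]
By monotone convergence $\cO u\in\cZ^{s+1/2}$, so $u\in\cH^{s+1/2}$ by Proposition \ref{prop_weak}. Iterating, we get $u\in\cH^0$. Then $\|\cO u\|_{L^2(\Sigma)}^2=\omega(u,\Gamma u)=0$, and $u=0$.

\textbf{Step 3: Surjectivity.} By Steps 1 and 2 and Peetre's lemma, $\Gamma$ has closed range. Suppose that $w\in\cH^{-s}$ satisfies $\omega(w,\Gamma u)=0$ for all $u\in\cH^s$. By the symmetry of \eqref{eq_gram}, $\omega(u,\Gamma w)=0$ for all such $u$, so $\Gamma w=0$. Step 2 at the level $-s$ gives $w=0$. Hence the range is also dense.
\end{proof}

Since $\Gamma$ is one-to-one at every level, its inverses at different levels agree. Set $\Lambda=\cO\Gamma^{-1}$. It is bounded from $\cH_*^{s-1}$ to $H^s(\Sigma)$ for every $s$, and $\cC\Lambda\varphi=\varphi$. If $\varphi\in\cH_*^{-1}$, then $\Lambda\varphi\in\cO(\cH^0)$. By \eqref{eq_C}, $\Lambda\varphi$ is thus orthogonal to the kernel of $\cC$ in $L^2(\Sigma)$, so it is the control of minimal norm. Finally, if $u\in\cH^{-\infty}$ and $\cO u\in H^s(\Sigma)$, then $u=\Gamma^{-1}\cC(\cO u)\in\cH^s$. This proves Theorem \ref{thm_HUM}. \qed

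\section{The case of a time-dependent principal part}\label{sec_counter}

We prove Theorem \ref{thm_counter}. Set $\T=\R/2\pi\mathbb Z$. The Dirichlet solutions of $\partial_t^2w=\partial_x^2w$ on $[0,\pi]$, and their traces at $x=0$, are
\[w=\sum_{j\neq0}c_je^{ijt}\,\frac{\sin jx}{j},\qquad f=\partial_xw(\cdot,0)=\sum_{j\neq0}c_je^{ijt}.\]
So $f$ is an arbitrary distribution on $\T$ with mean zero, and $\|w\|_s$ is equivalent to $\|f\|_{H^s(\T)}$.

\subsection{Construction of the system}

Set $\alpha=-2^{1/2-s_0}$ and $I=(8\pi-3,8\pi+3)$. Choose an increasing smooth diffeomorphism $\kappa$ of $\R$ such that
\[\kappa(t)=t\ \text{ for }t\notin I,\qquad\kappa(8\pi+t)=8\pi+2t\ \text{ for }|t|\leq1.\]
Choose also a smooth function $b:\R\to\C\setminus\{0\}$, equal to $1$ outside $(4\pi+\frac1{20},6\pi-\frac1{20})\cup I$, such that
\[b=2\ \text{ on }[4\pi+\tfrac1{10},6\pi-\tfrac1{10}],\qquad b=\alpha\ \text{ on }[8\pi-1,8\pi+1].\]
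Consider the system
\[\partial_t^2u_1-\partial_x^2u_1=0,\qquad b\kappa'\,\partial_t\Big(\frac1{\kappa'}\,\partial_t\frac{u_2}b\Big)-(\kappa')^2\partial_x^2u_2=0,\]
with Dirichlet conditions. It has the form \eqref{eq_L} with $\sA(t)=-\diag(1,\kappa'(t)^2)\partial_x^2$. Its solutions are
\[u_1=w_1,\qquad u_2(t,x)=b(t)\,w_2(\kappa(t),x),\]
where $w_1,w_2$ are free Dirichlet waves, whose traces we denote by $f_1,f_2$. Composition with $\kappa$ and multiplication by $b$ preserve $\cE^s_\loc$. Hence $\|u\|_s$ is equivalent to $\|f_1\|_{H^s(\T)}+\|f_2\|_{H^s(\T)}$, and to the usual norm of the Cauchy data at $t=0$.

We take $(u_1-u_2,u_1+u_2)$ as unknowns. This change is a multiple of a rotation, so the principal symbol remains Hermitian positive definite. Up to sign, the observation in Theorem \ref{thm_counter} is $\theta h$, where
\[h=f_1-b\,(f_2\circ\kappa).\]
For a tempered distribution $p$ on $\R$, set $Up=\alpha\,p(2\,\cdot)$. A change of variables on the Fourier side gives
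\begin{equation}\label{eq_U}
\|U^jp\|_{H^s(\R)}=2^{-js_0}\|\jp{2^jD_t}^sp\|_{L^2(\R)},\qquad j\in\N.
\end{equation}
If $p$ has compact support, $p^\sharp$ denotes its $2\pi$-periodization.

\subsection{Observability for $s\neq s_0$}

Assume that $\theta\neq0$ on $[1,9\pi]$, and set $\eta=\|\theta h\|_{H^s(\R)}$. Then $\|\psi h\|_{H^s(\R)}\lesssim\eta$ for each $\psi\in\Cc((1,9\pi))$. Fix $\zeta\in\Cc((-\frac12,\frac12))$ equal to $1$ on $[-\frac14,\frac14]$, and write
\[f_2=p^\sharp+e,\qquad p=\zeta f_2,\qquad e=(1-\zeta^\sharp)f_2.\]
We use three intervals of time.
\begin{itemize}
\item On $(1,4\pi)$, which is longer than a period, $h=f_1-f_2$. Hence $\|f_1-f_2\|_{H^s(\T)}\lesssim\eta$.
\item On $(4\pi+\frac1{10},6\pi-\frac1{10})$, $h=(f_1-f_2)-f_2$. Hence $\|e\|_{H^s(\T)}\lesssim\eta$.
\item On $(-1,1)$, $h(8\pi+\cdot)=(f_1-f_2)+(p-Up)+(e-Ue)$. As $p-Up$ is supported in $(-\frac12,\frac12)$, it follows that $\|p-Up\|_{H^s(\R)}\lesssim\eta$.
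\end{itemize}
Since $|\jp{2\tau}^s-2^s\jp{\tau}^s|\lesssim\jp{\tau}^{s-1}$, formula \eqref{eq_U} gives
\[|1-2^{s-s_0}|\,\|p\|_{H^s(\R)}\leq\|p-Up\|_{H^s(\R)}+C\|p\|_{H^{s-1}(\R)}.\]
For $s\neq s_0$, we conclude that
\[\|f_1\|_{H^s(\T)}+\|f_2\|_{H^s(\T)}\lesssim\eta+\|f_2\|_{H^{s-1}(\T)}.\]
By Peetre's lemma, it remains to check injectivity. If $\eta=0$, then $f_1=f_2=p^\sharp$ and $p=Up$. The support of $p$ is compact and invariant under dilation by $2$, so $p$ is a finite combination of derivatives of the Dirac mass $\delta$. Now $U\delta^{(k)}=2^{-k-1}\alpha\,\delta^{(k)}$ and $\alpha<0$. Hence $p=0$.

\subsection{Failure of observability for $s=s_0$}

Let $\theta\in\Cc((0,T))$ be arbitrary, and suppose that $H^{s_0}$-observability holds. Take $f_1=f_2=p^\sharp$, where $p\in\Cc((-\frac1{20},\frac1{20}))$ has mean zero. By the choice of $b$ and $\kappa$, $h(t)=(p-Up)(t-8\pi)$ for all $t\in\R$. Therefore
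\begin{equation}\label{eq_contra}
\|p\|_{H^{s_0}(\R)}\leq C\|p-Up\|_{H^{s_0}(\R)}.
\end{equation}
Fix an integer $k\geq\max(1,-s_0)$. Let $q\in\Cc(\R)$ and $p_0=q^{(k)}$. For large $j$, \eqref{eq_contra} applies to $U^jp_0$. Use \eqref{eq_U} and let $j\to\infty$. With $\|p\|_\bullet=\||D_t|^{s_0}p\|_{L^2(\R)}$, we obtain
\begin{equation}\label{eq_contra2}
\|p_0\|_\bullet\leq C\|p_0-Up_0\|_\bullet.
\end{equation}
The operator $U$ is an isometry for $\|\cdot\|_\bullet$, and $\|p_0\|_\bullet\leq\|q\|_{H^{k+s_0}(\R)}$. By density, \eqref{eq_contra2} holds for all $q\in H^{k+s_0}(\R)$. In particular, it holds whenever $\widehat{p_0}\in\Cc(\R\setminus\{0\})$.

Choose $\psi$ with $\widehat\psi\in\Cc((1,2))$ and $\|\psi\|_\bullet=1$, and take $p_0=\sum_{j=0}^{J-1}U^j\psi$. The Fourier transforms of the functions $U^j\psi$ have disjoint supports, and $p_0-Up_0=\psi-U^J\psi$. So \eqref{eq_contra2} reads $\sqrt J\leq C\sqrt2$, which is false for large $J$. This proves Theorem \ref{thm_counter}. \qed

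\begin{rem}\label{rem_sharp}
Theorem \ref{thm_main} also fails for a sharp cutoff in time. For the free string, observe $f$ in $H^s((0,2\pi))$. Observability holds for $s=0$, by Parseval's identity. It fails for $s<-\frac32$, because $(\delta')^\sharp$ belongs to $H^s(\T)$, has mean zero and vanishes on $(0,2\pi)$.
\end{rem}

\appendix

\section{Proofs of the basic facts of Section \ref{sec_1}}\label{app}

\subsection{Proof of Lemma \ref{lem_green}}

For $\gamma\geq1$, write
\[\sL_\gamma=e^{-\gamma t}\sL e^{\gamma t}=(\partial_t+\gamma)^2+\sA+\sR_\gamma,\qquad\sR_\gamma=B(\partial_t+\gamma)+\sX.\]
With $z=\gamma+i\tau$, we use on $\cY^s$ and $\cE^s$ the equivalent norms whose squares are
\[\int|z|^{2s}\|\widehat F(\tau)\|_{L^2}^2\,d\tau,\qquad\int|z|^{2s}\|(|z|^2+\sA)^{1/2}\widehat w(\tau)\|_{L^2}^2\,d\tau.\]
Consider an operator-valued function of $t$ that is bounded together with all its derivatives. Multiplication by it is bounded for the weight $|z|^s$, uniformly in $\gamma\geq1$. This follows from the Leibniz formula for $s\in\N$, and then from duality and interpolation. Hence $\sR_\gamma:\cE^s\to\cY^s$ has norm at most $C_s$, independently of $\gamma$.

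For real $\lambda$, both numbers $|z\pm i\lambda|$ are at least $\gamma$, and the larger one is at least $(|z|^2+\lambda^2)^{1/2}$. Thus
\[|z^2+\lambda^2|\geq\gamma\,(|z|^2+\lambda^2)^{1/2}.\]
By the spectral theorem, $T_\gamma=((\partial_t+\gamma)^2+\sA)^{-1}:\cY^s\to\cE^s$ has norm at most $1/\gamma$. It is the convolution with $\mathbf 1_{t>0}\,e^{-\gamma t}\sA^{-1/2}\sin(t\sA^{1/2})$.

For $\gamma>C_s$, the operator $\sL_\gamma:\cW^s\to\cY^s$ is therefore an isomorphism, with inverse $T_\gamma\sum_{j\geq0}(-\sR_\gamma T_\gamma)^j$. Each term of the series preserves the property of being supported in a half-line $[t_1,\infty)$. This proves (i), with $G_+=e^{\gamma t}\sL_\gamma^{-1}e^{-\gamma t}$.

For (ii), let $t_1<t_0$, and let $\phi$ be a step with $\supp\phi'\subset(t_1,t_0)$. Then $(1-\phi)w\in\cW^s$ has compact support, and $\sL((1-\phi)w)=-[\sL,\phi]w$. As $\sL_\gamma$ is one-to-one, $(1-\phi)w=-G_+[\sL,\phi]w$. Hence $w=0$ for $t<t_1$, and $t_1<t_0$ was arbitrary. \qed

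\subsection{Proof of Proposition \ref{prop_scale}}

\paragraph{Proof of (i).} By \eqref{eq_repr}, $u=G[\sL,\phi_0](\chi_0u)$. The estimate follows from Lemma \ref{lem_green}. It shows that a Cauchy sequence in $\cH^s$ converges in $\cW^s_\loc$, so $\cH^s$ is complete.

\paragraph{Proof of (ii).} The maps $u\mapsto[\sL,\phi_0]u$ from $\cH^s$ to $\cY^s$, and $F\mapsto G(\chi_0F)$ from $\cY^s$ to $\cH^s$, are bounded and do not depend on $s$. Their composition is the identity of $\cH^s$. So the scale $(\cH^s)$ is a retract of the scale $(\cY^s)$, which gives the interpolation and density properties.

Next, let $u$ range over a bounded set of $\cH^s$. Then $\chi_0u$ is bounded in $H^s(H^1_0)\cap H^{s+1}(L^2)$, with support in a fixed compact set. Expand it in eigenfunctions of $\sA$. The tail of the expansion is uniformly small in $H^s(L^2)$, and Rellich's theorem in $t$ applies to the finitely many other terms. So $\chi_0u$ stays in a compact subset of $H^s(L^2)$. By (i) at the level $s-1$, the inclusion is compact.

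\paragraph{Proof of (iii).} The claim holds for $j=0$ and $j=1$ by definition. If it holds for $j$ and $j+1$, then $\sA u=-\partial_t^2u-\sR u\in H^{s-1-j}_\loc(H^j)$. By \eqref{eq_ell}, it holds for $j+2$.

\paragraph{Proof of (iv).} The form $\omega$ is continuous, since $[\sL,\phi]u\in\cY^s_{\mathrm c}$ and $v\in\cY^{-s}_\loc$. If $w\in\cW^s$ has compact support, then
\begin{equation}\label{eq_orth}
\langle\sL w,v\rangle=0,\qquad v\in\cH_*^{-s-1}.
\end{equation}
This follows from integration by parts for smooth $v$, and from density in general. Taking $w=(\phi-\tilde\phi)u$ for two steps $\phi,\tilde\phi$ shows that $\omega$ does not depend on the step. For smooth solutions, an integration by parts in time gives
\[\omega(u,v)=\int\phi'(t)\big(\langle\partial_tu+Bu,v\rangle_{L^2}-\langle u,\partial_tv\rangle_{L^2}\big)\,dt.\]
As $\phi$ is arbitrary, the expression in parentheses is constant and equal to $\omega(u,v)$.

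To prove \eqref{eq_omegaG}, choose a step with $\supp\phi'$ to the right of $\supp F$. Then $w=(1-\phi)G_+F$ has compact support and $\sL w=F-[\sL,\phi]GF$, so \eqref{eq_orth} applies. Now (i), applied to $\sL^*$, and \eqref{eq_omegaG} give
\[\|v\|_{*,-s-1}\lesssim\|\chi_0v\|_{\cY^{-s}}=\sup_{\|F\|_{\cY^s}\leq1}|\omega(G(\chi_0F),v)|\lesssim\sup_{\|u\|_s\leq1}|\omega(u,v)|.\]
Since $[\sL,\phi]^*=-[\sL^*,\phi]$, the form associated with $\sL^*$ is $(v,u)\mapsto-\overline{\omega(u,v)}$. The same inequality therefore holds with the roles of $u$ and $v$ exchanged. These two inequalities show that $\omega$ identifies each space with the antidual of the other. \qed

\subsection{Proof of Proposition \ref{prop_data}}

\paragraph{Step 1: The map is bounded and one-to-one.} Duhamel's formula for $\sL_0$ shows that $\cW^0_\loc$ is continuously included in $\mathscr C^0(\R,H^1_0)\cap\mathscr C^1(\R,L^2)$. If $u\in\cH^k$, then $\partial_t^ju\in\cW^0_\loc$ for $j\leq k$. So $u\in\mathscr C^k(\R,H^1_0)\cap\mathscr C^{k+1}(\R,L^2)$. The induction used for Proposition \ref{prop_scale}-(iii) then gives $u\in\mathscr C^{k+1-j}(\R,H^j)$ for $j\leq k+1$. Thus the Cauchy data belong to $\cD^k$, with $u^j=\partial_t^ju(0)$, and they depend continuously on $u$. If they vanish, then $\mathbf 1_{t>0}u$ and $\mathbf 1_{t<0}u$ belong to $\cH^0$, and both are zero by Lemma \ref{lem_green}-(ii).

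\paragraph{Step 2: The map is onto.} Let $(u^0,u^1)\in\cD^k$. Let $w_k$ be the finite energy solution of $\sL_0w_k=0$ with data $(u^k,u^{k+1})\in H^1_0\times L^2$. Define $w$ by $\partial_t^kw=w_k$ and $\partial_t^jw(0)=u^j$ for $j<k$. Then $w\in\mathscr C^k(\R,H^1_0)\cap\mathscr C^{k+1}(\R,L^2)$. Since $\partial_t^k\sL_0w=0$, one has
\[\sL_0w=\sum_{j<k}\frac{t^j}{j!}\,(u^{j+2}+\sA u^j),\]
a polynomial with coefficients in $L^2$. Hence $F=\sL w\in\mathscr C^k(\R,L^2)$. By \eqref{eq_compat}, $\partial_t^jF(0)=0$ for $j<k$, so $F_\pm=\mathbf 1_{\pm t>0}\,\chi_0F$ belongs to $\cY^k_{\mathrm c}$. The function
\[y=w-G_+F_+-G_-F_-\in\cW^k_\loc\]
solves $\sL y=0$ for $t$ near $[0,T]$, and has Cauchy data $(u^0,u^1)$. By \eqref{eq_repr}, $G[\sL,\phi_0]y\in\cH^k$ has the same data. The open mapping theorem completes the proof of the first assertion.

\paragraph{Step 3: The autonomous case.} If $\sL=\partial_t^2-\sP$, then $u^{2j}=\sP^ju^0$ and $u^{2j+1}=\sP^ju^1$. So $\cD^k=\cK^{k+1}\times\cK^k$, and likewise for $\sP^*$. Here $B=0$, so that
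\[\omega(u,v)=\langle u^1,v^0\rangle-\langle u^0,v^1\rangle\]
for smooth solutions. By Proposition \ref{prop_scale}-(iv), $\cH^{-k-1}$ is the antidual of $\cH_*^k\simeq\cK_*^{k+1}\times\cK_*^k$. The formula for $\omega$ shows that the resulting isomorphism onto $\cK^{-k}\times\cK^{-k-1}$ extends the map $u\mapsto(u^0,u^1)$. This settles all integer levels. The other levels follow from Proposition \ref{prop_scale}-(ii), since complex interpolation of Hilbert spaces commutes with duality. \qed

\begin{thebibliography}{99}

\bibitem{AK} F. Alabau and V. Komornik, Boundary observability, controllability, and stabilization of linear elastodynamic systems, \emph{SIAM J. Control Optim.} 37 (1999), 521--542.

\bibitem{AL} A. Antonevich and A. Lebedev, \emph{Functional Differential Equations I. $C^*$-theory}, Longman, 1994.

\bibitem{BGP} C. B\"ar, N. Ginoux and F. Pf\"affle, \emph{Wave Equations on Lorentzian Manifolds and Quantization}, European Mathematical Society, 2007.

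\bibitem{BLR} C. Bardos, G. Lebeau and J. Rauch, Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary, \emph{SIAM J. Control Optim.} 30 (1992), 1024--1065.

\bibitem{BDL} N. Burq, B. Dehman and J. Le Rousseau, Semi-classical observation suffices for observability: wave and Schr\"odinger equations, arXiv:2306.00536.

\bibitem{BG} N. Burq and P. G\'erard, Condition n\'ecessaire et suffisante pour la contr\^olabilit\'e exacte des ondes, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 325 (1997), 749--752.

\bibitem{CLW} Y. Cui, C. Laurent and Z. Wang, On the observability inequality of coupled wave equations: the case without boundary, \emph{ESAIM Control Optim. Calc. Var.} 26 (2020), article 14.

\bibitem{DL} B. Dehman and G. Lebeau, Analysis of the HUM control operator and exact controllability for semilinear waves in uniform time, \emph{SIAM J. Control Optim.} 48 (2009), 521--550.

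\bibitem{EZ} S. Ervedoza and E. Zuazua, A systematic method for building smooth controls for smooth data, \emph{Discrete Contin. Dyn. Syst. Ser. B} 14 (2010), 1375--1401.

\bibitem{LLT} I. Lasiecka, J.-L. Lions and R. Triggiani, Nonhomogeneous boundary value problems for second order hyperbolic operators, \emph{J. Math. Pures Appl.} 65 (1986), 149--192.

\bibitem{Leb} G. Lebeau, Contr\^ole de l'\'equation de Schr\"odinger, \emph{J. Math. Pures Appl.} 71 (1992), 267--291.

\bibitem{LLZ} Z. Liao, Q. L\"u and X. Zhang, Observability of wave equations with time- and space-dependent potentials: a counterexample under GCC and a positive criterion on the disk, arXiv:2610.25327.

\bibitem{Lions} J.-L. Lions, \emph{Contr\^olabilit\'e exacte, perturbations et stabilisation de syst\`emes distribu\'es, Tome 1}, Masson, 1988.

\bibitem{McL} W. McLean, \emph{Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge University Press, 2000.

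\bibitem{Per} T. Perrin, Change of regularity in controllability and observability of systems of wave equations, \emph{ESAIM Control Optim. Calc. Var.} 31 (2025), article 46. Statements are quoted from the preprint arXiv:2312.06311.

\end{thebibliography}

\end{document}
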